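\documentclass[letterpaper]{scrartcl}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\conv}{conv}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Efficiency and Excludable Strategyproofness Preclude Strict Participation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study rules that mix public outcomes on the basis of approval ballots. \citet{ABM20} asked whether an efficient and excludably strategyproof rule can give agents a strict incentive to vote. We prove that it cannot. Their companion question, about unanimous fair share, also has a negative answer for rules that ignore unused approvals. In their model, a rule does not distinguish between lotteries that yield the same utilities. This feature turns out to be decisive: we construct a mechanism that commits to a single lottery, maximizes weighted welfare, and satisfies both excludable strategyproofness and strict participation.
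\end{abstract}

\section{Introduction}\label{sec:intro}

A finite set of agents $N$ has to choose a lottery $p$ over a finite set of alternatives $A$. Agent $i$ approves a non-empty set $A_i\subseteq A$, and her utility for $p$ is $p(A_i)=\sum_{x\in A_i}p(x)$. We call $P=(A_i)_{i\in N}$ a \emph{profile} and write $P_{-i}$ for the profile without $i$. A utility vector is \emph{feasible} if some lottery yields it, and \emph{efficient} if, in addition, no other feasible vector is at least as large in every coordinate.

We adopt the definitions of \citet{ABM20}. A \emph{rule} $F$ assigns a feasible utility vector $F(P)$ to each profile, for all $N$ and $A$. It thereby selects the set $f(P)$ of all lotteries that yield $F(P)$. Rules are anonymous and neutral: permuting the agents permutes the coordinates of $F(P)$, and renaming the alternatives has no effect. A rule is \emph{efficient} if $F(P)$ is always efficient.

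Suppose that an agent can be kept from using alternatives she claims to dislike. Then misreporting does not pay if, for all $P$, $i\in N$, and non-empty $A_i'\subseteq A$,
\[
F_i(P)\ge p(A_i\cap A_i')\text{ for all }p\in f(P_{-i},A_i').\tag{excludable strategyproofness}
\]
Voting is strictly better than abstaining, whenever there is room for improvement, if for all $P$ with at least two agents and all $i\in N$,
\[
F_i(P)=1\quad\text{or}\quad F_i(P)>\max_{p\in f(P_{-i})}p(A_i).\tag{strict participation}
\]
This notion goes back to \citet{BBH15}. Lastly, like-minded agents are served in proportion to their number if, for all $P$ and $i\in N$,
\[
F_i(P)\ge |\{j\in N\colon A_j=A_i\}|\,/\,|N|.\tag{unanimous fair share}
\]

Without exclusion, no efficient and strategyproof rule guarantees every agent a utility of $1/|N|$ \citep{BMS05}, or even a positive utility \citep{BBPS21}. With exclusion, there is a way out. \citet{ABM20} proved that the egalitarian (leximin) rule is efficient and excludably strategyproof. That rule, however, ignores how many agents cast a given ballot, and so it violates both strict participation and unanimous fair share. The Nash product rule has these two properties but is not excludably strategyproof. \citeauthor{ABM20} therefore asked whether efficiency and excludable strategyproofness can be combined with strict participation, and whether they can be combined with unanimous fair share. Later work strengthened the participation guarantee of the Nash product rule \citep{BBG+22} and bounded the gain from manipulating it \citep{ALV26}. To our knowledge, both questions have remained open.

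In Section~\ref{sec:rules}, we answer the first question in the negative. For the second, we obtain a negative answer only under an additional assumption. Section~\ref{sec:resolute} shows that the answer to the first question is reversed if one may choose among the lotteries in $f(P)$.

\citet{BBH19} relate participation to welfare maximization in two ways. First, adding an agent's utility to a welfare function moves the maximizers in her favor. We apply this idea round by round in Section~\ref{sec:resolute}. Second, incentive constraints can force welfare maximization, as one sees by embedding a profile in a larger, balanced electorate where the outcome is known. Our impossibility proofs loosely resemble this pattern.

\section{Excludable Strategyproofness and Strict Participation}\label{sec:rules}

We begin by passing to a class of profiles in which misreports are easy to describe. The \emph{supporter set} of an alternative is the set of agents who approve it. A \emph{complex} on $N$ is a family $\cK$ of subsets of $N$, called \emph{faces}, that contains $\emptyset$ and all singletons and is closed under taking subsets. By $\conv\cK$ we denote the convex hull of the indicator vectors of the faces.

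Let $n=|N|$. For a complex $\cK$ and $S\subseteq N$, put $c(S)=(2n)^{n-|S|}$ if $S\in\cK$ and $c(S)=0$ otherwise, and let
\[
\mu(S)=\sum_{S\subseteq T\subseteq N}(-1)^{|T\setminus S|}\,c(T).
\]
Then $\mu(S)=0$ for $S\notin\cK$, whereas $\mu(S)\ge c(S)\bigl(2-(1+\frac1{2n})^n\bigr)>0$ for $S\in\cK$. Let $P^{\cK}$ be a profile with exactly $\mu(S)$ alternatives whose supporter set is $S$, for each $S\subseteq N$. Its supporter sets are precisely the faces of $\cK$, so its set of feasible utility vectors is $\conv\cK$. We abbreviate $F(P^{\cK})$ to $F(\cK)$.

By M\"obius inversion, $c(S)$ is the number of alternatives approved by all members of $S$. In particular, there are $(2n)^n$ alternatives, whatever $\cK$ is. By inclusion--exclusion, these counts determine a profile up to renaming the alternatives. Hence, for each $M\subseteq N$,
\begin{equation}\label{eq:trace}
\text{the faces of $\cK$ within $M$ determine the ballots of $M$ in $P^{\cK}$, up to renaming.}
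\end{equation}
For the same reason, a permutation of $M$ that preserves those faces also preserves the profile of these ballots, up to renaming.

The last part of the following lemma contains a version of the individual monotonicity of \citet{KS75}.

\begin{lemma}\label{lem:complex}
Let $F$ be efficient and excludably strategyproof, and let $\cK\subseteq\cL$ be complexes on $N$.
\begin{enumerate}[(i)]
\item $F(\cK)$ is efficient in $\conv\cK$ and hence a mixture of maximal faces.
\item If swapping $i$ and $j$ preserves $\cK$, then $F_i(\cK)=F_j(\cK)$.
\item If all faces in $\cL\setminus\cK$ contain $i$, then $F_i(\cK)\le F_i(\cL)$. If also $F(\cL)\in\conv\cK$, then $F_i(\cK)=F_i(\cL)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) restates efficiency, and (ii) follows from anonymity and neutrality.

For (iii), use \eqref{eq:trace} to rename the alternatives so that all agents other than $i$ have the same ballots in $P^{\cK}$ and $P^{\cL}$. In one of the two profiles, we can still permute alternatives that have the same supporters in $N\setminus\{i\}$. We do this so that, for every $S\in\cK$ with $i\in S$, some alternative $x_S$ has supporter set $S$ in both profiles. Let $A_i$ and $A_i'$ be the two ballots of $i$.

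Take $u\in\conv\cK$ and write it as a mixture of faces of $\cK$. In either profile, replace each face $S$ containing $i$ by $x_S$, and each other face by any alternative with that supporter set. The resulting lottery $p$ yields $u$ in that profile and satisfies $p(A_i\cap A_i')=u_i$. For $u=F(\cK)$, excludable strategyproofness at $P^{\cL}$ gives $F_i(\cL)\ge F_i(\cK)$. If $F(\cL)\in\conv\cK$, we can also take $u=F(\cL)$, and excludable strategyproofness at $P^{\cK}$ gives the reverse inequality.
\end{proof}

For complexes $\cK$ and $\cZ$ on disjoint sets of agents, let $\cK*\cZ=\{S\cup T\colon S\in\cK,\ T\in\cZ\}$. This describes two groups that care about unrelated issues, and $\conv(\cK*\cZ)=\conv\cK\times\conv\cZ$. The next lemma says that whenever a group's maximal welfare can be divided equally, the rule has to divide it equally.

\begin{lemma}\label{lem:welfare}
Let $F$ be efficient and excludably strategyproof, $\emptyset\ne M\subseteq N$, $\cK$ a complex on $M$, and $\cZ$ a complex on $N\setminus M$. Let $k$ be an integer such that every face of $\cK$ has at most $k$ members and the constant vector with entries $k/|M|$ lies in $\conv\cK$. Then $F_i(\cK*\cZ)=k/|M|$ for all $i\in M$.
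\end{lemma}

\begin{proof}
We fix $M$, $k$, and $\cZ$ and use downward induction on $|\cK|$. Call $i\in M$ \emph{saturated} if $S\cup\{i\}\in\cK$ for all $S\in\cK$ with $|S|<k$.

If $i$ is not saturated, choose a face $S$ that witnesses this, and obtain $\cL$ from $\cK$ by adding all subsets of $S\cup\{i\}$. Every new face contains $i$. By induction, $F(\cL*\cZ)$ equals $k/|M|$ on $M$, so it lies in $\conv(\cK*\cZ)$. Lemma~\ref{lem:complex}(iii) gives $F_i(\cK*\cZ)=k/|M|$.

Swapping two saturated agents preserves $\cK$, so all saturated agents have the same utility. Since the utilities in $M$ sum to at most $k$, this common utility is at most $k/|M|$. Thus no member of $M$ gets more than $k/|M|$, and efficiency yields equality. The argument includes the base case, in which all agents are saturated.
\end{proof}

We can now prove the main result. The proof shows that strict participation already fails for a newcomer whose ballot coincides with one that has been cast.

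\begin{theorem}\label{thm:main}
No efficient rule satisfies excludable strategyproofness and strict participation.
\end{theorem}

\begin{proof}
Let $F$ be efficient and excludably strategyproof. We use $18$ agents, namely $0,1,2,3$, a set $B$ of eleven agents, and a set $C$ of three agents. Let $\cX$ be the complex on $\{0,1,2,3\}$ with maximal faces
\[
\{0,1,2\},\qquad\{0,1,3\},\qquad\{2,3\}.
\]
Let $\cY$ be the complex on $B\cup C$ with two kinds of maximal faces. A \emph{large} face consists of ten members of $B$. A \emph{small} face consists of $C$ and six members of $B$, and so has nine members.

Put $\cT=\cX*\cY$ and $u=F(\cT)$, and write $u$ as a mixture of maximal faces. Let $w$ be the probability that the $\cY$-part is small. Since $u_2=u_3$ by symmetry, the $\cX$-parts $\{0,1,2\}$ and $\{0,1,3\}$ have the same probability $y\le\frac12$. Using symmetry within $B$ as well, we get
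\[
u_0=u_1=2y,\qquad u_2=u_3=1-y,\qquad u_i=\frac{10-4w}{11}\quad\text{for }i\in B.
\]

We first show that $w\ge y$. Fix $i\in B$, and obtain $\cY'$ from $\cY$ by adding all subsets of the sets $C\cup\{i\}\cup S$ with $S\subseteq B\setminus\{i\}$ and $|S|=6$. All new faces contain $i$, and no face has more than ten members. Choose $B\setminus\{i\}$ with probability $\frac27$, and otherwise choose $C\cup\{i\}\cup S$ for a uniformly random $S$. This gives each of the $14$ agents utility $\frac57$, because $\frac27+\frac57\cdot\frac6{10}=\frac57$. Lemmas~\ref{lem:complex}(iii) and~\ref{lem:welfare} imply
\[
\frac{10-4w}{11}=u_i\le F_i(\cX*\cY')=\frac57,\qquad\text{and hence}\qquad w\ge\frac{15}{28}>y.
\]

Next, we show that $y\le\frac13$. The largest faces of $\cT$ have $13$ members. Obtain $\cT_1$ from $\cT$ by deleting those among them that do not contain agent $3$. These are the unions of $\{0,1,2\}$ with a large face. Since $y\le w$, we can couple the two parts of our mixture so that the $\cY$-part is small whenever the $\cX$-part is $\{0,1,2\}$. Thus $u\in\conv\cT_1$. All deleted faces contain agents $1$ and $2$, so Lemma~\ref{lem:complex}(iii) gives $F_1(\cT_1)=2y$ and $F_2(\cT_1)=1-y$. No face contains all of $1$, $2$, and $3$, and therefore
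\[
F_3(\cT_1)\le 2-2y-(1-y)=1-y.
\]

Obtain $\cT_2$ from $\cT_1$ by deleting the remaining faces with $13$ members, all of which contain agent $3$. Choose each of the three maximal faces of $\cX$ with probability $\frac13$. Combine $\{2,3\}$ with a uniformly random large face, and each of the other two with a uniformly random small face. This mixture only uses faces with $12$ members. It gives every agent utility $\frac23=\frac{12}{18}$, because $\frac13\cdot\frac{10}{11}+\frac23\cdot\frac6{11}=\frac23$. By Lemma~\ref{lem:welfare} with $M=N$ and Lemma~\ref{lem:complex}(iii),
\[
\frac23=F_3(\cT_2)\le F_3(\cT_1)\le 1-y.
\]
It follows that $u_0=2y\le\frac23$.

Finally, let $P^{\cT}=(A_i)_{i\in N}$, and let $Q$ arise from $P^{\cT}$ by replacing the ballot of agent $0$ with $A_1$. Adding agent $0$ to a face of $\cT$ that contains agent $1$ yields a face. So each alternative in $A_1$ has the same supporters in $N\setminus\{0\}$ as some alternative in $A_0\cap A_1$. Hence some $p\in f(Q)$ satisfies $p(A_0\cap A_1)=F_0(Q)$, and excludable strategyproofness gives $F_0(Q)\le u_0\le\frac23$.

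By \eqref{eq:trace} and the remark following it, $Q_{-0}$ is symmetric in agents $1$, $2$, and $3$. Each of its maximal supporter sets contains exactly two of them. Thus every $p\in f(Q_{-0})$ satisfies $p(A_1)=\frac23$. Agent $0$ therefore gains nothing by voting in $Q$, although her utility is below $1$.
\end{proof}

For unanimous fair share, we need one more condition. A rule \emph{ignores unused approvals} if $F(P')=F(P)$ whenever, for some $p\in f(P)$, the profile $P'$ arises from $P$ by withdrawing approvals of alternatives outside the support of $p$. This holds for every rule that selects the unique maximizer of a fixed monotone welfare ordering, including the egalitarian rule and the Nash product rule. In bargaining theory, a similar condition is used together with individual monotonicity to characterize leximin \citep{Imai83}. That result concerns general convex feasible sets and does not apply to approval profiles.

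\begin{theorem}\label{thm:ufs}
No efficient rule that ignores unused approvals satisfies excludable strategyproofness and unanimous fair share.
\end{theorem}

\begin{proof}
Suppose that $F$ is such a rule. Split $20$ agents into groups $G_1,\dots,G_4$ of size three and $H_1,\dots,H_4$ of size two. Take $\binom{20}{10}$ alternatives, and name $16$ of them by the strings $x\in\{0,1\}^4$. In the profile $P^0$, the members of $G_t$ approve the strings with $x_t=1$ and the members of $H_t$ approve those with $x_t=0$. Nobody approves any other alternative. By efficiency and symmetry, there is an $s$ such that the members of all $G_t$ get $s$ and the members of all $H_t$ get $1-s$.

A lottery over $1111$ and $0000$ yields these utilities. Withdrawing all other approvals leaves two unanimous groups of sizes $12$ and $8$, so $s=\frac35$. Consequently, $f(P^0)$ also contains the lottery that assigns $\frac25$ to $0111$ and $\frac15$ to each of $1100$, $1010$, and $1001$. Let $P^1$ retain only the approvals of these four alternatives and of $0011$. Then $F(P^1)=F(P^0)$, and a fixed agent $i\in H_1$ gets $\frac25$.

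Let $P^2$ arise from $P^1$ when $i$ drops $0111$ from her ballot. The five alternatives now have distinct supporter sets of size ten. Add approvals to the remaining alternatives so that every set of ten agents occurs exactly once as a supporter set. In this profile, everyone gets $\frac12$ by symmetry, and the uniform lottery over $1100$ and $0011$ yields these utilities. Withdrawing the added approvals gives $F_i(P^2)=\frac12>\frac25$. So $i$ gains at $P^1$ by reporting a subset of her ballot, a contradiction.
\end{proof}

We do not know whether Theorem~\ref{thm:ufs} holds without the additional condition.

\section{Resolute Mechanisms}\label{sec:resolute}

Excludable strategyproofness protects against every lottery in $f(P_{-i},A_i')$, and this is demanding. For example, it rules out always maximizing the sum of utilities. On the complex with maximal faces $\{1,2\}$, $\{1,3\}$, $\{2,3\}$, and $\{4\}$, a rule that does so gives agent $1$ utility $\frac23$. Adding the face $\{1,4\}$ and applying Lemmas~\ref{lem:complex} and~\ref{lem:welfare} bounds her utility by $\frac12$.

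It is therefore natural to ask the question again for \emph{resolute mechanisms} $g$, which return a single lottery $g(P)$. Efficiency and the incentive properties are defined as before, with $f(P)=\{g(P)\}$ and $F_i(P)=g(P)(A_i)$. Anonymity means that the lottery does not depend on the names of the agents. Neutrality means that renaming the alternatives renames the lottery accordingly.

Fix the number of alternatives $m\ge2$, the case $m=1$ being trivial. We choose the support of $g(P)$ by a variant of the sequential utilitarian rule of \citet{BBPS21}, which raises the weights of agents who have not been served yet. Our variant also lowers the weights of agents who are fully served, and it assigns probabilities differently.

Time $\tau$ runs from $1$ to infinity, and each agent starts with weight $1$. The \emph{score} of an alternative is the total weight of its supporters, and the alternatives of maximal score are the \emph{leaders}. An agent who approves all leaders is \emph{satisfied} and has weight $1/\tau$. An agent who approves no leader is \emph{unsatisfied} and has weight $\tau$. Any other agent is \emph{frozen} and keeps her current weight.

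Under these changes, the leaders remain tied, and their lead over any other alternative is continuous and weakly decreasing. So the set of leaders only grows, and a frozen agent stays frozen. Let $W_1$ be the set of leaders at time $t_1=1$, and let $W_2,\dots,W_r$ be the sets that join at times $t_2<\dots<t_r$. We call these events the \emph{rounds} of the \emph{run} on $P$ and write $L(P)=W_1\cup\dots\cup W_r$. Every agent approves some member of $L(P)$, since otherwise her growing weight would produce another leader.

The following lemma will be needed for agents whose utility is close to $1$.

\begin{lemma}\label{lem:full}
Let $P$ be a profile and $i\in N$. If $L(P_{-i})\subseteq A_i$, or if $L(P_{-i},A_i')\subseteq A_i\cap A_i'$ for some $A_i'$, then $L(P)\subseteq A_i$.
\end{lemma}

\begin{proof}
Let $P'$ be the profile $P_{-i}$ or $(P_{-i},A_i')$ from the hypothesis, and fix an initial leader $x^*$ of the run on $P'$. Let $d_x(\tau)$ be the lead of $x^*$ over $x$ in that run, counting only agents other than $i$. Each agent's contribution to $d_x$ is weakly decreasing in $\tau$. Agent $i$ is absent or satisfied throughout, so the actual lead is $d_x(\tau)$ or $d_x(\tau)+1/\tau$. The actual lead is non-negative for arbitrarily large $\tau$, and thus $d_x(\tau)\ge0$ for all $\tau$.

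Now use the same weights for the other agents in $P$, and give $i$ weight $1/\tau$. Since $x^*\in A_i$, the alternatives of maximal score at time $\tau$ form the set $L^*(\tau)=\{x\in A_i\colon d_x(\tau)=0\}$. It contains the leaders of the run on $P'$ at that time.

If $x\in L^*(\tau)$, then $d_x$ vanishes from time $\tau$ on. So an agent $j\ne i$ who is not frozen at time $\tau$ in the run on $P'$ approves $x$ if and only if she approves $x^*$, as otherwise $d_x$ would decrease strictly just after $\tau$. Hence every $j\ne i$ has the same status with respect to $L^*(\tau)$ as in the run on $P'$, and $i$ is satisfied. By induction on the rounds, these weights are therefore the weights of the run on $P$, and all its leaders lie in $A_i$.
\end{proof}

It remains to assign probabilities. The \emph{rank} of round $1$ is $(k,|W_1|)$, where $k$ is the maximal initial score. The rank of round $\rho\ge2$ is $(-t_\rho,|W_\rho|)$. Ranks are compared lexicographically. The \emph{history} $h_\rho$ is the sequence of the ranks of rounds $1,\dots,\rho$. Histories are ordered as in a dictionary: a history precedes its proper extensions, and at the first difference the lower rank comes first. The \emph{label} of round $\rho\ge2$ is $(h_{\rho-1},t_\rho)$. Labels are ordered by history and then by increasing time.

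A profile with maximal initial score $k$ has at most $mk$ agents, so only finitely many labels occur for each $k$. We can therefore number the labels that occur with $m$ alternatives by $1,2,\dots$ in increasing order. Put $\eta=1/(5m^2)$. The \emph{coefficient} of round $1$ is $\gamma_1=\eta$. The coefficient of round $\rho\ge 2$ is $\gamma_\rho=\eta^{3^s}$, where $s$ is the number of its label. Treating round $1$ as if it had a label that precedes all others, we have, within and across runs, that
\begin{equation}\label{eq:cube}
\text{the coefficient of a later label is at most the cube of that of an earlier one.}
\end{equation}

Let $p_1$ be uniform on $W_1$. For $\rho\ge2$, let
\[
p_\rho=\Bigl(1-\frac{\gamma_\rho|W_\rho|}{|W_\rho|+1}\Bigr)p_{\rho-1}+\frac{\gamma_\rho}{|W_\rho|+1}\,\mathbf 1_{W_\rho},
\]
where $\mathbf 1_{W_\rho}$ is the indicator vector of $W_\rho$. Finally, define $g(P)=p_r$. By \eqref{eq:cube}, the coefficients after round $\rho$ sum to at most $2\gamma_{\rho+1}\le\frac12$. This gives
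\begin{align}
p_\rho(x)&\ge\gamma_\rho/(2m)&&\text{for all }x\in W_1\cup\dots\cup W_\rho,\label{eq:low}\\
|p_r(X)-p_\rho(X)|&\le2\gamma_{\rho+1}&&\text{for all }X\subseteq A\text{ and }\rho<r.\label{eq:tail}
\end{align}

\begin{theorem}\label{thm:resolute}
The resolute mechanism $g$ is anonymous, neutral, efficient, and excludably strategyproof, and it satisfies strict participation.
\end{theorem}

\begin{proof}
The construction uses no names, so $g$ is anonymous and neutral. Every lottery on $L(P)$ maximizes welfare for the positive weights at time $t_r$, so $g$ is efficient.

Fix $P$ and $i$, and let $P'$ arise from $P$ by a deviation of $i$. If she reports $A_i'$, put $D=A_i\cap A_i'$. If she abstains, put $D=A_i$ and think of her as reporting $A_i'=\emptyset$, which affects no score. Primes refer to the run on $P'$. We may assume that $g(P)(A_i)<1$. We have to show that $g(P)(A_i)\ge g(P')(D)$, with strict inequality for abstention.

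As long as the two runs have the same ranks and the same sets $W_\sigma$, all weights coincide, and $A_i$ and $A_i'$ agree on these sets. This follows by induction on $\sigma$: each member of $W_\sigma$ has the same score in both runs at time $t_\sigma$, and $i$ has positive weight. If the runs never differ, then $g(P)=g(P')$. This settles misreports, and it cannot happen for abstention because $A_i$ meets $L(P)$.

So let $\rho$ be the first round in which the runs differ. Write $W$ and $W'$ for the sets that join in this round, and $\gamma$ and $\gamma'$ for the coefficients. If one run has already ended, its set is empty, its coefficient is $0$, and its lottery stays unchanged. Let $\delta$ be the least positive number among $\gamma$ and $\gamma'$, and put $v=p_\rho(A_i)$ and $v'=p'_\rho(A_i)$.

For $\rho=1$, the \emph{priority} of an alternative is its initial score. For $\rho\ge2$, the priority of an alternative that is not yet a leader is minus the time at which it would become one if no agent changed status, or $-\infty$ if there is no such time. The alternatives of maximal priority join in round $\rho$, unless this maximum is $-\infty$. The deviation weakly lowers all priorities in $A_i$ and weakly raises all others. This leaves three possibilities.
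\begin{enumerate}[(a)]
\item The maximal priority rises. Then $W'\ne\emptyset$ and $W'\cap A_i=\emptyset$.
\item It falls. Then $\emptyset\ne W\subseteq A_i$.
\item It stays the same. Then $W'\cap A_i\subseteq W\cap A_i$, $W\setminus A_i\subseteq W'\setminus A_i$, and $W\ne W'$.
\end{enumerate}
We claim that
\begin{equation}\label{eq:claim}
v-v'\ge\delta^2/m^2\qquad\text{or}\qquad v=v'=0\qquad\text{or}\qquad v=v'=1.
\end{equation}

For $\rho=1$, we have $v=|W\cap A_i|/|W|$ and $v'=|W'\cap A_i|/|W'|$. In each of (a), (b), and (c), $v\ge v'$, with equality only if both are $0$ or both are $1$. Distinct fractions of this kind differ by at least $1/m^2$.

For $\rho\ge2$, let $a=p_{\rho-1}(A_i)=p'_{\rho-1}(A_i)$. By \eqref{eq:low} and \eqref{eq:cube}, each of $a$ and $1-a$ is either $0$ or at least $\gamma_{\rho-1}/(2m)\ge\gamma_{\rho-1}^3\ge\delta$. With $\alpha=|W\cap A_i|$ and $\beta=|W\setminus A_i|$, we have
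\[
v=a+\gamma\,\psi(\alpha,\beta),\qquad\text{where}\quad\psi(\alpha,\beta)=\frac{\alpha(1-a)-\beta a}{\alpha+\beta+1},
\]
and likewise $v'=a+\gamma'\psi(\alpha',\beta')$.

In case (a), $\gamma\le(\gamma')^3$. If $a>0$, then $v-v'\ge a(\gamma'/2-\gamma)\ge\delta^2/4$. If $a=0$, then $v'=0$, and $v$ is either $0$ or at least $\delta/m$. In case (b), $\gamma'\le\gamma^3$. If $a<1$, then $v-v'\ge(1-a)(\gamma/2-\gamma')\ge\delta^2/4$. If $a=1$, then $v=1$, and $1-v'$ is either $0$ or at least $\delta/m$.

In case (c), $\gamma=\gamma'=\delta$. For all non-negative integers $b$ and $c$,
\begin{align*}
\psi(b+1,c)-\psi(b,c)&=\frac{c+1-a}{(b+c+1)(b+c+2)},\\
\psi(b,c)-\psi(b,c+1)&=\frac{b+a}{(b+c+1)(b+c+2)}.
\end{align*}
Move from $(\alpha,\beta)$ to $(\alpha',\beta')$ in unit steps, first lowering the first entry and then raising the second. There is at least one step, and each step lowers $\psi$ either by $0$ or by at least $\delta/m^2$. If all steps leave $\psi$ unchanged, then $v=v'$, and either $a=1$ and $\beta=0$, or $a=0$ and $\alpha'=0$. This proves \eqref{eq:claim}. We now treat its three alternatives in turn.

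First, suppose that $v-v'\ge\delta^2/m^2$. In both runs, the labels after round $\rho$ are later than the labels that either run has in round $\rho$. By \eqref{eq:cube} and \eqref{eq:tail},
\[
g(P)(A_i)-g(P')(A_i)\ge\delta^2/m^2-4\delta^3>0.
\]
This suffices because $D\subseteq A_i$.

Second, suppose that $v=v'=0$. Then $r>\rho$, because $A_i$ meets $L(P)$. Case (b) is impossible, and in case (c) we have $W\subsetneq W'$. So round $\rho$ has higher rank in the run on $P'$, and every label of that run after round $\rho$ is later than every label of the run on $P$. By \eqref{eq:cube}, \eqref{eq:low}, and \eqref{eq:tail},
\[
g(P')(D)\le2\gamma_r^3<\gamma_r/(2m)\le g(P)(A_i).
\]

Third, suppose that $v=v'=1$. Then $r>\rho$, because $g(P)(A_i)<1$. Case (a) is impossible, and in case (c) we have $W'\subsetneq W$. So the run on $P'$ has either ended or has lower rank in round $\rho$. Thus all of its labels precede the label of round $\rho+1$ of the run on $P$. Since $L(P)\not\subseteq A_i$, Lemma~\ref{lem:full} shows that $L(P')$ contains an alternative outside $D$. The same three estimates now give
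\[
1-g(P')(D)\ge\gamma'_{r'}/(2m)>2(\gamma'_{r'})^3\ge2\gamma_{\rho+1}\ge1-g(P)(A_i).
\]
Hence $g(P)(A_i)>g(P')(D)$ whenever the runs differ.
\end{proof}

Exclusion cannot be dispensed with in Theorem~\ref{thm:resolute}. Efficiency and strict participation give every agent positive utility, and \citet{BBPS21} proved that no efficient and strategyproof resolute mechanism does so. Note also that the utility $g$ guarantees can be extremely small. In particular, $g$ violates unanimous fair share, and the second question of \citeauthor{ABM20} remains open for resolute mechanisms as well.

\end{document}
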